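\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{assumption}[lemma]{Assumption}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title[A short proof of the rough super-Brownian limit]{The spatial
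$\Lambda$--Fleming--Viot process in a random environment: a short proof of the
rough super-Brownian limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klimek and Rosati showed that a rare type in a spatial $\Lambda$-Fleming-Viot
process with static random selection converges, in dimension $d=1,2$, to the
rough super-Brownian motion. We give a short, self-contained proof for the same
range of parameters and initial conditions. The Anderson Hamiltonian is
constructed and approximated in a single argument, which compares consecutive
Fourier truncations through a Schur complement and uses four moments of the
noise. No theory of singular stochastic PDEs is needed.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The fate of a mutation is largely decided while its carriers are few. At this
stage they hardly compete with each other, so they should behave like a
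branching population whose growth rate is set by the local environment. The
spatial $\Lambda$-Fleming-Viot (SLFV) process \cite{Eth,BEV} is a model in
continuous space in which this picture can be tested. In the neutral case a rare
type scales to super-Brownian motion \cite{CE}. Selection that fluctuates
rapidly in time is treated in \cite{CK}.

Klimek and Rosati \cite{KR} considered selection that is constant in time and
approximates a space white noise $\xi$ on the torus $\TT^d$, $d=1,2$. Their main
theorem identifies the limit of the rare type as the rough super-Brownian motion
of Perkowski and Rosati \cite{PR}, formally given by
\[
\partial_t Y=\mH Y+\sqrt{Y}\,\widetilde\xi,\qquad
\mH=\nu\Delta+\xi-\infty 1_{\{d=2\}},
\]
where $\widetilde\xi$ is an independent space-time white noise. The difficulty
lies in the Anderson Hamiltonian $\mH$, which is singular in $d=2$. One has to
show that the nonlocal operators $\mH_n$ in the drift of the SLFV process
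converge to $\mH$. Since the limiting process is measure-valued, test functions
have to converge uniformly, and not only in $L^2$.

The proof in \cite{KR}, which is the only one we know of, develops two-scale
Schauder and commutator estimates in Besov spaces. It then solves a
paracontrolled fixed point problem, proves convergence of a resonant product to
the second Wiener chaos, and deduces convergence of eigenfunctions. Tightness
uses the Krein--Rutman theorem and a strong maximum principle for singular
equations. Uniqueness uses a nonlinear singular dual equation. This note gives a
proof that needs none of these steps.

The idea is to give up on uniform a priori bounds. Truncate the operator at
frequency $N$. The noise is then bounded from $H^1$ to $H^{-1}$ with norm
$O(\log N)$, and its restriction to frequencies above $K\approx N^{1/4}$ is
smaller by a power of $N$. One substitution in the resolvent equation therefore
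eliminates these frequencies, up to a polynomially small error. What remains is
a finite matrix whose entries are quadratic polynomials in the noise. When $N$
is doubled, the renormalisation almost cancels the change in the mean of each
entry, and the change has variance $O(N^{-2})$. So the resolvents at $N$ and
$2N$ differ by a negative power of $N$ times a power of $\log N$, which is
summable over dyadic $N$. This estimate is uniform in $n$ and applies to white
noise as well. The convergence of $\mH_n$ is thereby reduced to the central
limit theorem for finitely many Fourier coefficients.

The same substitution shows that the eigenfunctions of $\mH$ span a dense
subspace of $C(\TT^d)$. Density provides a strictly positive test function,
which gives tightness. It also closes the moment equations of the limit, which
gives uniqueness.

\subsection*{Discussion}
The operator $\mH$ was constructed in \cite{FN} for $d=1$ and in \cite{AC} for
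$d=2$; see also \cite{Lab}. Lattice approximations are studied by paracontrolled
methods in \cite{CGP,MP}, and certain nonlocal operators by flow equations in
\cite{FMM}. The shortest constructions we know \cite{MO,MvZ} use the exponential
transform of Hairer and Labb\'e \cite{HL}. They rely on the chain rule for the
Laplacian, which fails for the nonlocal operators considered here, and on
products in Besov spaces.

Our two main devices come from elsewhere. Eliminating high frequencies is the
Feshbach--Schur method. Dusson, Sigal and Stamm \cite{DSS} apply it to Fourier
truncations of Schr\"odinger operators that need no renormalisation, and
elimination scale by scale underlies the renormalisation group arguments of
\cite{BFS,Kup}. Playing logarithmically divergent bounds against polynomially
small differences along a dyadic sequence is the strategy of Debussche and Weber
\cite{DW} for the Schr\"odinger equation with white noise potential, where it
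follows an exponential transform. We have not seen the two combined to construct
or approximate $\mH$. From \cite{KR} we keep the operator $\mH_n$, test functions
of the form $\Pi_nu$, the bound on the nonlinear drift and the standard
martingale problem approach, but we use no result of that paper.

We do not recover the H\"older regularity of eigenfunctions obtained in
\cite{KR}, which the theorem does not require. Their separate Fisher--KPP limit
for smooth selection is not discussed.

\subsection*{Structure of the paper}
Section~\ref{sec:model} contains the model, the scaling limit
(Theorem~\ref{thm:main}) and the statement about $\mH$ behind it
(Theorem~\ref{thm:anderson}). Section~\ref{sec:scaling} deduces the former from
the latter. Sections~\ref{sec:resolvent} and~\ref{sec:anderson} prove
Theorem~\ref{thm:anderson}, with the moment computations collected in the
appendix.

\section{Model and statement of main results}\label{sec:model}

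\subsection{Notation}
Let $d\in\{1,2\}$ and $\TT^d=\RR^d/\ZZ^d$. We write $\mM$ for the finite positive
measures on $\TT^d$ with the weak topology. The bracket $\la f,g\ra=\int fg$ is
bilinear and extends to measures and distributions. We set
$e_k(x)=e^{2\pi\ii k\cdot x}$ and $\hat f(k)=\la f,e_{-k}\ra$, and $a(D)$ is the
Fourier multiplier with symbol $a$. The $L^p$ norm is $\|\cdot\|_p$, the operator
norm from $L^p$ to $L^q$ is $\|\cdot\|_{p\to q}$, and $\|\cdot\|_{\HS}$ is the
Hilbert--Schmidt norm. Logarithms are in base $2$, and the integer $n$ is always
sufficiently large.

Let $B_n(x)$ be the ball of volume $n^{-d}$ centred at $x$, and $\Pi_nf(x)$ the
average of $f$ over it. Let $\hat\chi$ and $\hat\chi_\square$ be the Fourier
transforms on $\RR^d$ of the indicators of the centred ball $B$ and the centred
cube of volume one. Then $\Pi_n=\hat\chi(D/n)$. We define
\begin{equation}\label{eq:nu}
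\mA_n=n^2(\Pi_n^4-1),\qquad
\nu=2\int_By_1^2\ud y=
\begin{cases}1/6,&d=1,\\ 1/(2\pi),&d=2.\end{cases}
\end{equation}

\subsection{The spatial $\Lambda$-Fleming-Viot process with selection}
The state is a measurable function $X\colon\TT^d\to[0,1]$, the local proportion
of type $\mf a$.

\begin{definition}\label{def:slfv}
The SLFV process with impact $\mf u\in(0,1)$ and selection coefficient
$s\colon\TT^d\to(-1,1)$ jumps at the points $(t,x)$ of a Poisson process of
intensity $\mathrm dt\otimes\mathrm dx$. At such a point let
\begin{equation}\label{eq:p}
w=\Pi_n^3X_{t-},\qquad p=w+s\,w(1-w),
\end{equation}
draw a Bernoulli variable $J$ with mean $p(x)$, and set
$X_t=X_{t-}+\mf u\,(J-X_{t-})1_{B_n(x)}$.
\end{definition}

This is the process of \cite{KR} with its two kinds of events merged. There, an
event is neutral with probability $1-|s|$, and the offspring then has type
$\mf a$ with probability $w$. Otherwise it is selective, and this probability is
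$w^2$ if $s<0$ and $1-(1-w)^2$ if $s>0$. The total is $p$.

\subsection{Sparse regime}

\begin{assumption}[Sparsity]\label{ass:sparse}
We fix $\vr>3d/2$ and put $\eta=\vr+2-d$. The initial states satisfy
$n^\vr X^n_0\to Y^0$ in $\mM$.
\end{assumption}

\begin{assumption}[Environment]\label{ass:noise}
For each $n$, the variables $Z_n(x)$, $x\in n^{-1}\ZZ^d/\ZZ^d$, are i.i.d.\ and
centred, with variance one and values in $(-2,2)$. The function $\xi^n$ equals
$n^{d/2}Z_n(x)$ on the cube of side $1/n$ centred at $x$. We put
$\xi^n_e=\xi^n-c_n$, where $c_n=0$ if $d=1$ and
\[
c_n=\sum_{k\in\ZZ^2}
\frac{\hat\chi^2(k/n)\hat\chi_\square(k/n)}{1+n^2(1-\hat\chi^4(k/n))}=O(\log n)
\qquad\text{if }d=2.
\]
\end{assumption}

Let $\xi$ be a white noise on $\TT^d$. Its Anderson Hamiltonian $\mH$ is
constructed in Theorem~\ref{thm:anderson} below. We write $\mD$ for the space of
real finite linear combinations of real eigenfunctions of $\mH$.

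\begin{definition}\label{def:rsbm}
A process $Y$ with paths in $C([0,\infty);\mM)$ and $Y_0=Y^0$ is a rough
super-Brownian motion if, conditionally on $\xi$ and for every $\varphi\in\mD$,
\begin{equation}\label{eq:mp}
M^\varphi_t=\la Y_t,\varphi\ra-\la Y^0,\varphi\ra-\int_0^t\la Y_s,\mH\varphi\ra\ud s
\end{equation}
is a square integrable martingale in the filtration of $Y$, with quadratic
variation $\int_0^t\la Y_s,\varphi^2\ra\ud s$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1]{KR}}]\label{thm:main}
Under Assumptions~\ref{ass:sparse} and~\ref{ass:noise}, let $X^n$ be,
conditionally on $\xi^n$, the SLFV process with impact $n^{-\eta}$ and selection
coefficient $n^{-2}\xi^n_e$, sped up by the factor $n^{d+2+\eta}$. Then
$Y^n=n^\vr X^n$ converges in distribution in the Skorohod space
$\DD([0,\infty);\mM)$ to the rough super-Brownian motion started in $Y^0$, which
exists and is unique in law.
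\end{theorem}

\begin{remark}
The statement differs from the arXiv version of \cite{KR} by two small
corrections. The centring of $Z_n$ is used there but not listed. Also, the
diffusivity is printed there as $1/3$ and $1/\pi$, which omits the factor $1/2$ in
Taylor's formula. Indeed,
\begin{equation}\label{eq:taylor}
\hat\chi(x)=1-2\pi^2|x|^2\int_By_1^2\ud y+O(|x|^4),\qquad
\hat\chi^4(x)=1-4\pi^2\nu|x|^2+O(|x|^4),
\end{equation}
so the limit of $\mA_n$ is $\nu\Delta$ with $\nu$ as in \eqref{eq:nu}.
\end{remark}

\subsection{Proof methods}
The drift of $Y^n$ involves the bounded selfadjoint operator
\[
\mH_n=\mA_n+\Pi_n^2\,\xi^n_e\,\Pi_n^2\quad\text{on }L^2(\TT^d).
\]
We have
$\hat\xi^n(k)=\hat\chi_\square(k/n)\,n^{-d/2}\sum_xZ_n(x)e_{-k}(x)$, and hence
\begin{equation}\label{eq:cov}
\EE\big[\hat\xi^n(k)\overline{\hat\xi^n(l)}\big]
=\hat\chi_\square(k/n)\,\hat\chi_\square(l/n)\,1_{\{k-l\in n\ZZ^d\}}.
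\end{equation}
By Lyapunov's central limit theorem, $(\hat\xi^n(k))_k$ converges in law to
$(\hat\xi(k))_k$ in the product topology. By Skorohod's representation theorem we
may and do assume that, almost surely,
\begin{equation}\label{eq:coupling}
\hat\xi^n(k)\to\hat\xi(k)\qquad\text{for all }k\in\ZZ^d.
\end{equation}
Finally, fix a real even Schwartz function $\theta$ with $|\theta|\le1=\theta(0)$,
and let $\xi_\ve=\theta(\ve D)\xi$.

\begin{theorem}\label{thm:anderson}
There is a selfadjoint operator $\mH$ on $L^2(\TT^d)$, defined for almost every
$\xi$ and measurable in $\xi$, with the following properties.
\begin{itemize}
\item[i)] The resolvent $R=(\ii-\mH)^{-1}$ is compact from $L^2$ to $C(\TT^d)$,
and $\mD$ is dense in $C(\TT^d;\RR)$.
\item[ii)] As $n\to\infty$, $\|\Pi_n(\ii-\mH_n)^{-1}-R\|_{2\to\infty}\to0$ in
probability.
\item[iii)] There are deterministic constants $\gamma^\ve$, tending to $0$ if
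$d=1$, such that $\nu\Delta+\xi_\ve-\gamma^\ve\to\mH$ as $\ve\to0$, in the norm
resolvent sense and in probability.
\end{itemize}
\end{theorem}

Part iii) only serves to identify $\mH$ with the operator of \cite{FN,AC}. In
$d=2$ that operator is defined up to a deterministic additive constant, which is
fixed, here as in \cite{KR}, by the choice of $c_n$.

\section{Scaling to the rough super-Brownian motion}\label{sec:scaling}

In this section we assume Theorem~\ref{thm:anderson}. Every subsequence has a
further subsequence along which the convergence in ii) is almost sure. We work
along such a subsequence and freeze an environment for which i) and this
convergence hold. Probabilities thus refer to the reproduction events only.

By density we can fix $h\in\mD$ with $h\ge2$. We put
$C=\|h\|_\infty+\|\mH h\|_\infty$, and for a path $Y$ we let
$\tau_r(Y)=\inf\{t:\la Y_t,1\ra>r\}$.

\begin{lemma}\label{lem:martingale}
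For $\varphi\in\mD$ there are continuous functions $\varphi_n$, converging
uniformly to $\varphi$, such that
\[
\la Y^n_t,\varphi_n\ra=\la Y^n_0,\varphi_n\ra+\int_0^tD_n^\varphi(Y^n_s)\ud s+M^{n,\varphi}_t,
\]
where $M^{n,\varphi}$ is a martingale with jumps of size $O(n^{-2})$ and
predictable quadratic variation $\int_0^t\Gamma_n^\varphi(Y^n_s)\ud s$. For every
$r>0$, uniformly over states $y=n^\vr X$ with $\la y,1\ra\le r$,
\[
D_n^\varphi(y)-\la y,\mH\varphi\ra\to0,\qquad
\Gamma_n^\varphi(y)-\la y,\varphi^2\ra\to0.
\]
\end{lemma}

\begin{proof}
The function $f=(\ii-\mH)\varphi$ is continuous. Let
$u_n=\operatorname{Re}\,(\ii-\mH_n)^{-1}f$ and $\varphi_n=\Pi_nu_n$. By ii) we
have, uniformly on $\TT^d$, $\varphi_n\to\varphi$ and
\[
\Pi_n\mH_nu_n=\operatorname{Re}\big[\ii\Pi_n(\ii-\mH_n)^{-1}f-\Pi_nf\big]
\to\operatorname{Re}[\ii\varphi-f]=\mH\varphi.
\]
Events occur with intensity $n^{\vr+4}\ud t\ud x$. As $\vr-\eta-d=-2$, an event at
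$x$ changes $\la y,\varphi_n\ra$ by
$n^{-2}[J\,\Pi_n\varphi_n-\Pi_n(X\varphi_n)](x)$. The first two moments of this
jump give, with $w$ and $p$ as in \eqref{eq:p},
\begin{align*}
D^\varphi_n(y)&=n^{\vr+2}\int\big[p\,\Pi_n\varphi_n-\Pi_n(X\varphi_n)\big]
=\la y,\Pi_n\mH_nu_n\ra-\la w\,\Pi_n^3y,\xi^n_e\,\Pi_n\varphi_n\ra,\\
\Gamma^\varphi_n(y)&=n^\vr\int\big[p\,(\Pi_n\varphi_n)^2
-2p\,\Pi_n\varphi_n\,\Pi_n(X\varphi_n)+(\Pi_n(X\varphi_n))^2\big].
\end{align*}
If $\la y,1\ra\le r$, then $\|w\|_\infty\le\|\Pi_nX\|_\infty\le rn^{d-\vr}$.
Since $\|\xi^n_e\|_\infty\lesssim n^{d/2}$, the last term of $D^\varphi_n$ is
$O(r^2n^{3d/2-\vr})$, which vanishes by Assumption~\ref{ass:sparse}. Moreover
$n^\vr p=(1+O(n^{d/2-2}))\Pi_n^3y$. Hence the last two terms of
$\Gamma^\varphi_n$ are $O(r^2n^{d-\vr})$, and the first is
$\la y,\varphi^2\ra+o(1)$.
\end{proof}

\begin{proposition}\label{prop:tight}
The sequence $Y^n$ is tight in $\DD([0,\infty);\mM)$. Every limit point is
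continuous and solves the martingale problem \eqref{eq:mp}.
\end{proposition}

\begin{proof}
\textit{Step 1: Total mass.} Write $\tau^n_r=\tau_r(Y^n)$ and let $h_n$ be the
approximations of $h$ from Lemma~\ref{lem:martingale}. For fixed $r$ and large
$n$ we have $h_n\ge1$, and $D^h_n(y)\le C(1+\la y,h_n\ra)$ whenever
$\la y,1\ra\le r$. So $e^{-Ct}(1+\la Y^n_t,h_n\ra)$, stopped at $\tau^n_r$, is a
supermartingale, and
\begin{equation}\label{eq:mass}
\limsup_{n\to\infty}\PP(\tau^n_r\le T)\le r^{-1}e^{CT}\big(1+\la Y^0,h\ra\big).
\end{equation}
Sets of bounded mass are relatively compact in $\mM$, so this is the compact
containment condition.

\textit{Step 2: Tightness.} Let $\varphi\in\mD$. By Lemma~\ref{lem:martingale},
the processes $\la Y^n_{t\wedge\tau^n_r},\varphi_n\ra$ are uniformly bounded, and
their increments over a time $\delta\le1$ following any bounded stopping time
have second moment $O(\delta)$. They are therefore tight by Aldous' criterion
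\cite[Theorem 1]{Ald}, and their limit points are continuous because the jumps
vanish. By \eqref{eq:mass} and $\varphi_n\to\varphi$, the same holds for
$\la Y^n,\varphi\ra$.

Jakubowski's criterion \cite{Jak} states that, under compact containment, it
suffices to check tightness of the images under a family of continuous real
functions that separates points and is closed under addition. The maps
$\la\cdot,\varphi\ra$, $\varphi\in\mD$, form such a family. Thus $Y^n$ is tight,
and testing against a countable dense subset of $\mD$ shows that limit points are
continuous.

\textit{Step 3: The limit.} By Skorohod's theorem we may assume that, along a
subsequence, $Y^n\to Y$ almost surely and locally uniformly in time. Fix $T$. The
map $r\mapsto\tau_r(Y)\wedge T$ is monotone, so all but countably many $r$ are
almost surely continuity points. For such $r$ we have
$\tau^n_r\wedge T\to\tau_r(Y)\wedge T$. On $[0,T]$ the martingales
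\[
M^{n,\varphi}_{t\wedge\tau^n_r}\qquad\text{and}\qquad
\big(M^{n,\varphi}_{t\wedge\tau^n_r}\big)^2-\int_0^{t\wedge\tau^n_r}\Gamma^\varphi_n(Y^n_s)\ud s
\]
are bounded uniformly in $n$, and they converge almost surely by
Lemma~\ref{lem:martingale}. We test their increments against bounded continuous
functions of the process at finitely many earlier times and use bounded
convergence. This shows that $M^\varphi$ is a continuous local martingale with
the required quadratic variation.

It remains to check integrability. Since $\mH h\le Ch$ and $h^2\le Ch$, It\^o's
formula shows that $\exp(e^{-2Ct}\la Y_t,h\ra)$ is a positive local
supermartingale. Hence
\begin{equation}\label{eq:exp}
\EE\exp\big(e^{-2Ct}\la Y_t,h\ra\big)\le\exp\la Y^0,h\ra.
\end{equation}
In particular the quadratic variation is integrable, and $M^\varphi$ is a square
integrable martingale.
\end{proof}

\begin{lemma}\label{lem:unique}
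The martingale problem \eqref{eq:mp} has at most one solution in law.
\end{lemma}

\begin{proof}
We use the method of moments. Every solution satisfies \eqref{eq:exp}, by the
argument just given. Suppose that two solutions have the same joint law at times
$0=s_1<\dots<s_j=s$, and let $\Phi\ge0$ be a bounded measurable function of the
values at these times. We claim that, for $t\ge s$, the moments
\[
\mu_t(\varphi_1,\dots,\varphi_p)=\EE\Big[\Phi\prod_{k=1}^p\la Y_t,\varphi_k\ra\Big],
\qquad\varphi_k\in C(\TT^d;\RR),
\]
are the same for both solutions. This holds for $p=0$, and for $t=s$. If
$\mH\varphi_k=\lambda_k\varphi_k$ for all $k$, It\^o's formula and \eqref{eq:exp}
give
\[
\partial_t\mu_t(\varphi_1,\dots,\varphi_p)
=\Big(\sum_k\lambda_k\Big)\mu_t(\varphi_1,\dots,\varphi_p)
+\sum_{k<l}\mu_t\big(\varphi_k\varphi_l,(\varphi_q)_{q\ne k,l}\big).
\]
The last sum involves moments of order $p-1$. By induction the claim follows for
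eigenfunctions, and then for all continuous functions by multilinearity and
density of $\mD$.

By \eqref{eq:exp}, these moments determine the law of $\la Y_t,\varphi\ra$ under
$\Phi\ud\PP$ for each continuous $\varphi$. They thus determine the Laplace
functional, and so the law, of $Y_t$ under $\Phi\ud\PP$. Hence the two solutions
agree in law at times $s_1,\dots,s_j,t$, and we conclude by induction on $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:tight} and Lemma~\ref{lem:unique}, the martingale
problem has a unique solution $\PP^\xi$ for almost every $\xi$. Moreover, every
subsequence has a further subsequence along which the conditional law of $Y^n$
given $\xi^n$ converges almost surely to $\PP^\xi$. So $\PP^\xi$ is a random
probability measure, and the conditional laws converge to it in probability along
the full sequence. Averaging over the environment proves the theorem.
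\end{proof}

\section{Resolvent estimates}\label{sec:resolvent}

\subsection{Fourier truncations}
From now on $K$ and $N$ range over $\{2,4,8,\dots\}$. We treat the operators in
Theorem~\ref{thm:anderson} simultaneously.

\begin{definition}
A scheme consists of two symbols $a,m$ on $\ZZ^d$, a noise $\zeta$ and sets
$I_N\subseteq\ZZ^d$, in one of the following two forms.
\begin{itemize}
\item The semidiscrete scheme $(S_n)$ has $a(k)=1+n^2(1-\hat\chi^4(k/n))$,
$m(k)=\hat\chi(k/n)$ and $\zeta=\xi^n$. Here $I_N=\{|k|\le N\}$ for $N\le n$, and
$I_N=\ZZ^d$ for $N>n$.
\item The continuous scheme $(C_\ve)$, $\ve\in[0,1]$, has
$a(k)=1+4\pi^2\nu|k|^2$, $m=1$, $\zeta=\xi_\ve$ and $I_N=\{|k|\le N\}$. Here
$\xi_0=\xi$.
\end{itemize}
We write $\Pi=m(D)$, $G=a(D)^{-1}$, $g=m^4/a$ and $\sigma(k)=\EE|\hat\zeta(k)|^2$.
\end{definition}

All constants implicit in $\lesssim$ below are deterministic and independent of
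$n,\ve,K,N$. The following elementary facts are checked in
Appendix~\ref{app:symbols}.

\begin{lemma}\label{lem:symbols}
\leavevmode
\begin{itemize}
\item[i)] On $I_N$ we have $a\lesssim N^2$. Outside $I_N$ we have $a\gtrsim N^2$.
\item[ii)] We have $g\le m^2/a\lesssim(1+|k|)^{-2}$ and
$\sum_{I_N}m^2/a\lesssim\log N$.
\item[iii)] We have $\sigma\le1$, and $|\sigma(q-k)-\sigma(q)|\lesssim|k|/|q|$
for $|q|>2|k|$.
\item[iv)] The numbers $b_n=c_n-\sum_{\ZZ^d}g\sigma$, computed in $(S_n)$, have a
finite limit $b_\infty$. If $d=1$, then $b_\infty=-\sum_k(1+4\pi^2\nu k^2)^{-1}$.
\end{itemize}
\end{lemma}

Put $b=b_n$ in $(S_n)$ and $b=b_\infty$ in $(C_\ve)$. Let $P_N=1_{I_N}(D)$ and
$E_N=P_NL^2$. We define
\[
\gamma_N=b+\sum_{I_N}g\sigma,\qquad
H_N=P_N\big[1-a(D)+\Pi^2(\zeta-\gamma_N)\Pi^2\big]P_N,\qquad
R_N=(\ii-H_N)^{-1}P_N.
\]
Note that $|\gamma_N|\lesssim\log N$. In $(S_n)$ with $N>n$ we have $H_N=\mH_n$.
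In all other cases $H_N$ is a finite Hermitian matrix, in which $\zeta$ has the
entries $\hat\zeta(k-l)$. On $E_N$ we can write
\[
\ii-H_N=a(D)-U,\qquad U=P_N\big[\Pi^2(\zeta-\gamma_N)\Pi^2+1-\ii\big]P_N.
\]
For $K\le N$ we abbreviate $P=P_K$ and $Q=P_N-P_K$. The central object is
\begin{equation}\label{eq:F}
F_{K,N}=P\big[a(D)-U-UGQU\big]P.
\end{equation}
It is the Schur complement of $\ii-H_N$ on $E_K$, with the inverse of the high
frequency block replaced by $G$.

We use the norms $\|u\|_\pm=\|a(D)^{\pm1/2}u\|_2$. They satisfy
$\|u\|_-\le\|u\|_2\le\|u\|_+$ and $\|Gf\|_+=\|f\|_-$. Let $\ell_N$ be the smallest
number $\ell\ge\log N$ such that, for all $u\in E_N$ and $K\le N$,
\begin{equation}\label{eq:ell}
\|Uu\|_-\le\ell\,\|u\|_+,\qquad
\|QUQu\|_-+\|\Pi GQUPu\|_\infty\le\ell\,K^{-1/8}\|u\|_+.
\end{equation}
The next proposition contains all the estimates on the noise that we need. It is
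proved in Appendix~\ref{app:stochastic}.

\begin{proposition}\label{prop:stochastic}
We have $\EE\ell_N\lesssim\log N$ and, for $4K\le N$,
\[
\EE\|F_{K,2N}-F_{K,N}\|_{2\to2}\lesssim K^3N^{-1}\log N.
\]
\end{proposition}

\subsection{Elimination of high frequencies}
This subsection is deterministic. We fix $N$ and write $\ell=\ell_N$. The exact
powers of $\ell$ are of no importance.

\begin{lemma}\label{lem:apriori}
For $f\in L^2$ we have $\|R_Nf\|_+\lesssim\ell^{18}\|f\|_-$ and
$\|\Pi R_Nf\|_\infty\lesssim\ell^{19}\|f\|_-$.
\end{lemma}

\begin{proof}
Let $u=R_Nf$. Applying $GQ$ to $(a(D)-U)u=P_Nf$ gives, for every $K\le N$,
\begin{equation}\label{eq:high}
Qu=GQf+GQUPu+GQUQu.
\end{equation}
Take the smallest $K\ge(2\ell)^8$. If this exceeds $N$, take $K=N$, so that $Q=0$.
In both cases $K\lesssim\ell^8$, and \eqref{eq:ell} yields
$\|Qu\|_+\le\|f\|_-+\ell\|Pu\|_++\frac12\|Qu\|_+$. Since
$\|Pu\|_+\lesssim K\|u\|_2$, we obtain
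\[
\|u\|_+\lesssim\|f\|_-+\ell^9\|u\|_2.
\]
As $H_N$ is selfadjoint,
$\|u\|_2^2=\operatorname{Im}\la f,\bar u\ra\le\|f\|_-\|u\|_+$. The first bound now
follows from Young's inequality. For the second, Cauchy--Schwarz and
Lemma~\ref{lem:symbols}~ii) give
$\|\Pi u\|_\infty\le\sum_{I_N}|m\hat u|\lesssim\ell\|u\|_+$. This also shows that
$\Pi u$ is continuous.
\end{proof}

The next lemma says that $F_{K,N}$ is almost an inverse of $R_N$, from either
side.

\begin{lemma}\label{lem:schur}
For $K\le N$, $v\in E_K$ and $f\in L^2$,
\begin{align}
\|\Pi(R_NF_{K,N}v-v)\|_\infty&\lesssim\ell^{21}K^{-1/8}\|v\|_+,\label{eq:right}\\
\|F_{K,N}PR_Nf-f\|_-&\lesssim\ell^{20}K^{-1/8}\|f\|_2.\label{eq:left}
\end{align}
\end{lemma}

\begin{proof}
Let $z=GQUv$. Expanding the product gives $(a(D)-U)(v+z)=F_{K,N}v-QUQz$, that is,
\[
R_NF_{K,N}v-v=z+R_NQUQz.
\]
By \eqref{eq:ell} we have $\|\Pi z\|_\infty\le\ell K^{-1/8}\|v\|_+$ and
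$\|QUQz\|_-\le\ell^2K^{-1/8}\|v\|_+$. So \eqref{eq:right} follows from
Lemma~\ref{lem:apriori}.

Next let $u=R_Nf$. Substituting \eqref{eq:high} into $a(D)Pu-PUPu-PUQu=Pf$ gives
\[
F_{K,N}Pu=Pf+PUG\,(Qf+QUQu).
\]
By Lemma~\ref{lem:symbols}~i), $\|Qf\|_-\le\|f-Pf\|_-\lesssim K^{-1}\|f\|_2$. Hence
the left side of \eqref{eq:left} is
$\lesssim\ell K^{-1}\|f\|_2+\ell^2K^{-1/8}\|u\|_+$, and we apply
Lemma~\ref{lem:apriori} once more.
\end{proof}

\section{The semidiscrete Anderson Hamiltonian}\label{sec:anderson}

\subsection{Convergence of the truncations}

\begin{proposition}\label{prop:cauchy}
In every scheme, $\Pi R_N$ converges almost surely to a bounded operator
$T\colon L^2\to C(\TT^d)$. There is a random variable $\Xi$ with
$\EE\Xi\lesssim1$ such that, for all $N\ge16$,
\begin{equation}\label{eq:rate}
\ell_N\le\Xi\log^3N,\qquad\|\Pi R_N-T\|_{2\to\infty}\lesssim\Xi^{39}N^{-1/40}.
\end{equation}
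\end{proposition}

\begin{proof}
For $N\ge16$ choose $K$ with $N^{1/4}\le K<2N^{1/4}$, so that $4K\le N$. Define
\[
\bar\ell_N=\ell_N+\ell_{2N}+N^{1/4}\|F_{K,2N}-F_{K,N}\|_{2\to2},\qquad
\Xi=\sum_{N\ge16}\frac{\bar\ell_N}{\log^3N}.
\]
Proposition~\ref{prop:stochastic} gives $\EE\bar\ell_N\lesssim\log N$. As $N$ is
dyadic, $\EE\Xi\lesssim1$.

Let $\|f\|_2\le1$ and $v=P_KR_Nf$. By Lemma~\ref{lem:apriori},
$\|v\|_+\lesssim\bar\ell_N^{18}$. By \eqref{eq:left} and the definition of
$\bar\ell_N$,
\[
\|F_{K,N'}v-f\|_-\lesssim\bar\ell_N^{20}K^{-1/8}
\qquad\text{for both }N'=N\text{ and }N'=2N.
\]
Lemma~\ref{lem:apriori} and \eqref{eq:right}, applied at level $N'$, now give
\[
\|\Pi R_{N'}f-\Pi v\|_\infty
\le\|\Pi R_{N'}(f-F_{K,N'}v)\|_\infty+\|\Pi(R_{N'}F_{K,N'}v-v)\|_\infty
\lesssim\bar\ell_N^{39}K^{-1/8}.
\]
Since $v$ is the same for both values of $N'$, we conclude that
\[
\|\Pi R_{2N}-\Pi R_N\|_{2\to\infty}\lesssim(\Xi\log^3N)^{39}N^{-1/32}
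\lesssim\Xi^{39}N^{-1/40}.
\]
It remains to sum this geometric series.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:anderson}}
Let $R$ be the operator $T$ of the white noise scheme $(C_0)$. It is measurable in
$\xi$, and it is compact as a norm limit of operators of finite rank. Steps 1 and
2 take place in $(C_0)$, where $\Pi=1$.

\medskip
\textit{Step 1: The range of $R$ is dense in $C(\TT^d)$.} Let $v$ be a
trigonometric polynomial. Take $K$ so large that $v\in E_K$, and set $N=K^{80}$
and $f=F_{K,N}v$. By \eqref{eq:F} and \eqref{eq:ell},
$\|f\|_2\lesssim K\|f\|_-\lesssim K\ell_N^2\|v\|_+$. So \eqref{eq:right} and
\eqref{eq:rate} give
\[
\|Rf-v\|_\infty\le\|R_Nf-v\|_\infty+\|(R-R_N)f\|_\infty
\lesssim\big(\ell_N^{21}K^{-1/8}+\Xi^{39}\ell_N^2K^{-1}\big)\|v\|_+.
\]
This tends to $0$ as $K\to\infty$, because $\ell_N\lesssim\Xi\log^3K$.

\medskip
\textit{Step 2: The operator.} The identities
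\[
R-R^*=-2\ii RR^*=-2\ii R^*R,\qquad\overline{Rf}=R^*\bar f
\]
hold for each $R_N$ and pass to the limit. Thus $R$ is a compact normal operator
on $L^2$, and it is injective because its range is dense. By the spectral theorem
it has an orthonormal basis of eigenfunctions. The first identity shows that each
eigenvalue has the form $(\ii-\lambda)^{-1}$ with $\lambda\in\RR$, so
$\mH=\ii-R^{-1}$ is selfadjoint. The second shows that eigenspaces are invariant
under complex conjugation, so the basis can be chosen real.

The span of this basis is dense in $L^2$ and invariant under the bounded map
$R\colon L^2\to C(\TT^d)$. Its uniform closure therefore contains the range of
$R$, and equals $C(\TT^d)$ by Step~1. Taking real parts proves i).

\medskip
\textit{Step 3: Approximations.} Fix $N$, and let $n\to\infty$ in $(S_n)$ or
$\ve\to0$ in $(C_\ve)$. By \eqref{eq:taylor}, \eqref{eq:cov}, \eqref{eq:coupling}
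and Lemma~\ref{lem:symbols}~iv), the finite Hermitian matrix $H_N$ converges
almost surely to its counterpart in $(C_0)$. Hence so does $\Pi R_N$. On the other
hand, \eqref{eq:rate} and Markov's inequality show that
$\|\Pi R_N-T\|_{2\to\infty}\to0$ in probability as $N\to\infty$, uniformly over
all schemes. Together these facts give $\|T-R\|_{2\to\infty}\to0$ in probability,
as $n\to\infty$ or $\ve\to0$.

In $(S_n)$ we have $T=\Pi_n(\ii-\mH_n)^{-1}$, which proves ii). In $(C_\ve)$ with
$\ve>0$, let $\gamma^\ve=\lim_N\gamma_N$ and
$H^\ve=\nu\Delta+\xi_\ve-\gamma^\ve$. For a trigonometric polynomial $v$ and large
$N$ we have $v=R_N(\ii-H^\ve+\gamma_N-\gamma^\ve)v$, and in the limit
$v=T(\ii-H^\ve)v$. Since $\xi_\ve$ is bounded, such $v$ form a core for $H^\ve$,
so $T=(\ii-H^\ve)^{-1}$. If $d=1$, then $\gamma^\ve\to0$ by
Lemma~\ref{lem:symbols}~iv). This proves iii).\qed

\appendix
\section{Symbols and moments}

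\subsection{Proof of Lemma~\ref{lem:symbols}}\label{app:symbols}
We use the classical bound $|\hat\chi(x)|\lesssim(1+|x|)^{-(d+1)/2}$ for the
Fourier transform of a ball \cite[Chapter VIII]{Ste}. Together with
\eqref{eq:taylor} and the fact that $|\hat\chi(x)|<1$ for $x\ne0$, it gives
$1-\hat\chi^4(x)\simeq|x|^2\wedge1$. Thus in $(S_n)$
\[
a(k)\simeq1+(|k|\wedge n)^2,\qquad
m^2(k)/a(k)\lesssim n^{d-1}|k|^{-d-1}\quad\text{for }|k|>n.
\]
This implies i) and ii), which are clear in $(C_\ve)$.

For iii), $\sigma$ is a dilation of $\hat\chi_\square^2$ or of $\theta^2$, where
$\hat\chi_\square(x)=\prod_j\frac{\sin\pi x_j}{\pi x_j}$. Both functions are at
most $1$ and have gradient $O(1/|x|)$, and these bounds are invariant under
dilations.

Part iv) in $d=1$ follows from ii) by dominated convergence. In $d=2$, with
$\beta=\hat\chi^2\hat\chi_\square$, we have
\[
b_n=n^{-2}\sum_{k\in\ZZ^2}\psi_n(k/n),\qquad
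\psi_n=\frac{\beta(1-\beta)}{n^{-2}+1-\hat\chi^4}.
\]
As $|1-\beta(x)|\lesssim|x|^2\wedge1$, we get $|\psi_n(x)|\lesssim(1+|x|)^{-3}$.
Also $\psi_n$ converges locally uniformly away from the origin. Hence the Riemann
sums $b_n$ converge to $\int_{\RR^2}\beta(1-\beta)/(1-\hat\chi^4)$.\qed

\subsection{Stochastic bounds}\label{app:stochastic}
In every scheme $\zeta=\sum_jZ_j\phi_j$. The $Z_j$ are independent and centred,
with $\EE Z_j^2=1$ and $\EE Z_j^4\le4$, and the real functions $\phi_j$ satisfy
Bessel's inequality $\sum_j|\la\phi_j,f\ra|^2\le\|f\|_2^2$. In $(S_n)$ they are
the $L^2$-normalised indicators of the cubes. In $(C_\ve)$ they are the images of
the real trigonometric basis under $\theta(\ve D)$. It follows that
\begin{equation}\label{eq:linear}
\EE|\la\zeta,f\ra|^2\le\|f\|_2^2,\qquad\EE|\la\zeta,f\ra|^4\lesssim\|f\|_2^4.
\end{equation}
For $A\subseteq\ZZ^d$ and $k,l\in\ZZ^d$ let
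$S_A(k,l)=\sum_{q\in A}\hat\zeta(k-q)\,g(q)\,\hat\zeta(q-l)$.

\begin{lemma}\label{lem:variance}
If $A=I_N\setminus I_K$, then $\EE|S_A(k,l)-\EE S_A(k,l)|^2\lesssim K^{-2}$ for all
$k,l$.
\end{lemma}

\begin{proof}
We have $S_A(k,l)=\sum_{i,j}B_{ij}Z_iZ_j$ with
$B_{ij}=\sum_{q\in A}\hat\phi_i(k-q)g(q)\hat\phi_j(q-l)$. By independence, its
variance is
\[
\sum_{i<j}|B_{ij}+B_{ji}|^2+\sum_i|B_{ii}|^2(\EE Z_i^4-1)\le3\|B\|_{\HS}^2.
\]
By Bessel's inequality, the matrices $(\hat\phi_i(k-q))_{i,q}$ and
$(\hat\phi_j(q-l))_{q,j}$ have operator norm at most one. Hence
$\|B\|_{\HS}^2\le\sum_Ag^2\lesssim\sum_{|q|>K}|q|^{-4}\lesssim K^{-2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stochastic}]
We first bound the norms of the three operators $U$, $QUQ$ and $\Pi GQUP$ in
\eqref{eq:ell}. The multiplier $1-\ii-\gamma_N\Pi^4$ contributes $O(\log N)$,
$O(K^{-2}\log N)$ and $0$ to these norms, respectively. So in Steps 1--3 we may
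replace $U$ by $P_N\Pi^2\zeta\Pi^2P_N$. The first two norms are then the operator
norms of the Hermitian matrices
\[
W_A=\Big(\sqrt{g(k)g(l)}\;\hat\zeta(k-l)\Big)_{k,l\in A}
\]
for $A=I_N$ and $A=I_N\setminus I_K$. We use Lemma~\ref{lem:symbols}~ii)
throughout.

\textit{Step 1: All frequencies.} We have
$\EE\|W_{I_N}\|_{\HS}^2\le(\sum_{I_N}g)^2\lesssim\log^2N$.

\textit{Step 2: High frequencies.} Let $A=I_N\setminus I_K$. The entries of
$W_A^2$ are $\sqrt{g(k)g(l)}\,S_A(k,l)$, so Lemma~\ref{lem:variance} gives
$\EE\|W_A^2-\EE W_A^2\|_{\HS}\lesssim K^{-1}\log N$. For a deterministic unit
vector $x$, \eqref{eq:linear} gives
\[
x^*(\EE W_A^2)x=\EE|W_Ax|^2\le\sum_{q\in A}g(q)\sum_{l\in A}g(l)|x_l|^2
\lesssim K^{-2}\log N.
\]
Therefore $\EE\|W_A\|^2=\EE\|W_A^2\|\lesssim K^{-1}\log N$.

\textit{Step 3: The uniform norm.} Keep $A=I_N\setminus I_K$ and let
$V_k=\Pi^3GQ(\zeta e_k)$. Then
$\Pi GQUPu=\sum_{k\in I_K}m^2(k)\hat u(k)V_k$, and by Cauchy--Schwarz
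\begin{equation}\label{eq:third}
\|\Pi GQUPu\|_\infty^2\le\|u\|_+^2\sum_{k\in I_K}g(k)\|V_k\|_\infty^2.
\end{equation}
For each $x\in\TT^d$,
\[
(1-\Delta)^{3/8}V_k(x)=\sum_{q\in A}(1+4\pi^2|q|^2)^{3/8}\,\frac{m^3(q)}{a(q)}\,e_q(x)\,\hat\zeta(q-k)
\]
has the form $\la\zeta,f\ra$ with
$\|f\|_2^2\lesssim\sum_{|q|>K}|q|^{-5/2}\lesssim K^{-1/2}$. Since $3/4>d/4$,
Sobolev's inequality gives $\|V_k\|_\infty\lesssim\|(1-\Delta)^{3/8}V_k\|_4$. By
\eqref{eq:linear} we get $\EE\|V_k\|_\infty^4\lesssim K^{-1}$. So the sum in
\eqref{eq:third} has expectation $\lesssim K^{-1/2}\log N$.

We have shown that the first norm in \eqref{eq:ell} has expectation
$\lesssim\log N$, and the other two $\lesssim K^{-1/4}\log N$. Multiplying the
latter by $K^{1/8}$ and summing over dyadic $K$ proves $\EE\ell_N\lesssim\log N$.

\textit{Step 4: Renormalisation.} Let $4K\le N$. In $(S_n)$ we may assume
$N\le n$, since otherwise $F_{K,2N}=F_{K,N}$. Now put $A=I_{2N}\setminus I_N$.
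Multipliers do not contribute to $PUQ$ or $QUP$, and
$\gamma_{2N}-\gamma_N=\sum_Ag\sigma$. So by \eqref{eq:F} the matrix
$F_{K,N}-F_{K,2N}$ has the entries
\[
m^2(k)\,m^2(l)\Big[S_A(k,l)-1_{\{k=l\}}\sum_{q\in A}g(q)\sigma(q)\Big],
\qquad k,l\in I_K.
\]
For $k\ne l$ the coefficients $\hat\zeta(k-q)$ and $\hat\zeta(l-q)$ are
uncorrelated. In $(S_n)$ this follows from \eqref{eq:cov}, because
$|k-l|\le2K<n$. Hence the mean of the bracket is
\[
1_{\{k=l\}}\sum_{q\in A}g(q)\big(\sigma(q-k)-\sigma(q)\big)=O(KN^{-1}\log N),
\]
by Lemma~\ref{lem:symbols}~iii). Its variance is $O(N^{-2})$ by
Lemma~\ref{lem:variance}. There are $O(K^4)$ entries, so
$\EE\|F_{K,N}-F_{K,2N}\|_{\HS}\lesssim K^3N^{-1}\log N$.
\end{proof}

\end{document}
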